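# Mechanisms for Trading Durable Goods with Vouchers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A durable good, such as a book, can be used by one agent and then handed on to the next. Oren and Roth showed that barter in such goods is hard to organize. Maximizing the number of exchanges is APX-hard, and a deterministic strategyproof mechanism loses a factor of $\Omega(l)$, where $l$ is the size of the largest demand set. They suggested vouchers as a remedy and left the study of markets with vouchers open.

We show that vouchers eliminate this loss. Suppose that each agent is granted one voucher for each item he lists, and is lent one more. We give a deterministic, strategyproof, polynomial-time mechanism whose welfare is, on every instance, at least that of the *optimal* barter execution. It is also a 2-approximation to the optimal execution with the same vouchers. With $\beta$ vouchers per item the ratio is $1+1/\beta$, and for large $\beta$ the order of the loss is best possible.

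The grants cannot be replaced by credit. Loans alone make the optimization problem polynomial, but randomized strategyproof mechanisms with unlimited loans still lose a factor of $\Omega(l)$. More generally, a constant approximation to optimal barter requires a supply of vouchers that is linear in the number of items.

## 1 Introduction

A book loses almost nothing by being read. One copy can serve a long line of readers, and the same is true of a board game or a pair of skis. A platform for exchanging such *durable goods* can create far more value than a single round of swaps, provided that it keeps the items moving.

Oren and Roth [14] modeled these platforms as barter markets, in which items move along cycles and a received item may be traded again. They found that this extra value is difficult to capture. The optimal sequence of cycles is APX-hard to compute. If agents may demand $l$ items, no deterministic strategyproof mechanism has an approximation ratio below $(l+1)/2$, and their $l$-approximation moves each item only once. They concluded that such markets need some form of money, noted that a record of debts might serve instead, and called for a study of markets with vouchers.

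It is not obvious that vouchers help with incentives. Agents do not value them, so they cannot play the role of payments in an auction. They should also be scarce. With unlimited vouchers every demand can be met, but an agent who contributes nothing can then walk away with everything. In this paper we ask what a limited supply of vouchers can achieve, and whether it must be given or can merely be lent.

**A Model of Vouchers.** As in [14], agent $i$ owns a set $S_i$ of items and demands a set $D_i$. Both sets are private. His utility is the number of demanded items that pass through his hands, and he accepts no other items. We add one kind of trade: an agent may buy a demanded item from its current holder for one voucher. Vouchers enter the market in two ways. A *grant* may be spent for good. A *loan* must be returned at the end.

For example, let agent 1 own $w,x$ and demand $y$. Let agent 2 own $y$ and demand $x$. Let agent 3 own $z$ and demand $w,x,y$.

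- Under barter, agent 3 cannot trade, because nobody wants $z$. Agents 1 and 2 swap, and the welfare is 2.
- Now lend each agent one voucher. Agent 3 buys $x$ and sells it to agent 2. He then buys $y$ and sells it to agent 1. Everyone can repay his loan, and the welfare is 4.
- Item $w$ still cannot move, since agent 3 could never resell it. If he is also granted a voucher, he can buy $w$ and keep it, and the welfare is 5.

**Our Results.** Our main result is that one voucher per item lets a strategyproof mechanism do as well as a barter planner who knows all the preferences and has unlimited computing power.

**Theorem 1.1.** *There is a deterministic, strategyproof, polynomial-time mechanism that grants each agent one voucher per listed item, lends him one more, and has the following properties on every instance.*

1. *Its welfare is at least that of an optimal barter execution.*
2. *Its welfare is at least half that of an optimal execution with the same grants.*
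3. *Every agent either receives all the available items he demands, or ends with at least as many items as he listed, each taken from his demand set.*

The third property addresses the worry that an agent gives up goods for vouchers he cannot use. It also implies that every agent does at least as well as in any barter execution that moves each item once, including the one chosen by the mechanism of [14]. With $\beta$ vouchers per item, the factor 2 becomes $1+1/\beta$. Since grants reward listing, we assume that an agent can hide items but cannot list items he does not have. This assumption is unnecessary if all agents get the same fixed grant (Remark 3.12).

The proof has three ingredients. First, one borrowed voucher per agent lets an item that moves at all visit every agent who demands it. The only scarce resource is then a last holder for each item. Second, we choose the items that move by the greedy algorithm on a matroid of last holders. Hiding a demand can bring at most one new item into this set, and only at the price of losing the hidden one. Third, the greedy choice can be manipulated by hiding supply, so we offer each agent the set that would have been chosen without his items. Matroid exchange shows that the vouchers he earns from his sales pay for the difference.

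We then show that the grants are necessary. Loans alone suffice to compute an optimal execution in polynomial time (Theorem 3.5), but they do not repair incentives. Below, $n$ is the number of agents and $m$ is the number of listed items.

**Theorem 1.2.** *Consider strategyproof mechanisms that may be randomized, may run for any length of time, and may make unlimited loans.*

1. *Without grants, the approximation ratio is $\Omega(l)$ against the optimal execution with loans, and $\Omega(\sqrt l)$ even against optimal barter.*
2. *Fix $c\ge0$ and a sufficiently small $\beta>0$. If at most $\beta m+cn$ vouchers are granted in total, the ratio against optimal barter is $\Omega\big(\log(1/\beta)/\log\log(1/\beta)\big)$.*
3. *If each agent is granted $\beta$ vouchers per listed item, for an integer $\beta\geq1$, the ratio against the optimal execution with these grants exceeds $1+1/(16\beta)$.*

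Thus a supply of vouchers linear in $m$ is necessary and sufficient for a constant ratio, and no fixed number of vouchers per agent is enough. For integers $\beta\ge1$ the best ratio is $1+\Theta(1/\beta)$. We do not determine its exact growth as $\beta\to0$.

**Related Literature.** The closest work is that of Oren and Roth [14], whose model extends the housing market of Shapley and Scarf [16]. Our lower bounds build on their idea of an agent who hides a demand in order to block a valuable cycle. Markets in which each item moves once are better understood. Abraham et al. [1] study how to clear them, Emek and Shpiro [9] give truthful mechanisms for bounded cycles, and Manjunath and Westkamp [13] treat agents who own several items.

Kocherlakota [12] showed that in a broad class of economies a record of past trades can achieve whatever money can. Akbarpour et al. [2] apply this view to kidney exchange, and Hajaj et al. [11] use credits to elicit truthful reports from hospitals. Work on scrip systems [4, 10] studies the equilibria and stability of tokens when requests arrive at random. These models concern interactions that continue over time. We study a worst-case instance in which debts are settled when the execution ends, and in this setting grants and loans differ sharply.

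Our techniques are related to mechanism design without money when agents can hide options [8]. Chen et al. [7] observe that the greedy algorithm is truthful when agents own elements of a matroid and the weights are fixed. In our problem many agents value the same element, and a report changes both the weights and the matroid. Aziz et al. [5] study public outcomes that an agent enjoys only if he reported them, a feature that our argument for demands also uses. Deciding an agent's outcome with part of his input removed is the idea behind impartial selection [3]. Cembrano et al. [6] obtain strategyproofness by compensating each agent for his best deviation. Our treatment of supply is in the same spirit, but the compensation costs no welfare.

**Paper Outline.** Section 2 defines the model. Section 3 computes optimal executions and presents the mechanism. Section 4 proves the lower bounds.

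## 2 Model

There is a set $N$ of $n$ agents and a set $M$ of $m$ items. The supply sets $S_i$ partition $M$, and we call $i$ the *owner* of the items in $S_i$ even after they move. Agent $i$ has a demand set $D_i$ disjoint from $S_i$, and $l=\max_i|D_i|$. Demands for items outside $M$ cannot be met and are ignored. Let $d_j$ be the number of agents who demand item $j$, and let $d(X)=\sum_{j\in X}d_j$.

An agent's *current demand* consists of the items of $D_i$ that he has not yet received.

**Definition 2.1 (Steps).** In a *cycle step*, distinct agents are arranged in a cycle, and each receives from the next one an item in his own current demand. In a *purchase step*, an agent who holds a voucher receives an item in his current demand and pays one voucher to its previous holder.

**Definition 2.2 (Execution).** Let $b=(b_i)$ and $\lambda=(\lambda_i)$ be vectors of nonnegative integers, the *grants* and the *loans*. An *execution* is a sequence of steps that starts with each agent $i$ holding $S_i$ and $b_i+\lambda_i$ vouchers, and ends with each agent $i$ holding at least $\lambda_i$ vouchers. A *barter execution* uses only cycle steps.

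**Definition 2.3 (Utility and welfare).** The utility $u_i$ of agent $i$ is the number of items of $D_i$ that he receives during the execution. The welfare is $U=\sum_i u_i$.

Let $\mathrm{OPT}_b$ be the maximum welfare with grants $b$ and arbitrary loans. In particular, $\mathrm{OPT}_0$ is the maximum with loans only. Let $\mathrm{OPT}_{\rm bar}$ be the maximum welfare of a barter execution, which is the benchmark of [14]. Clearly,
$$\mathrm{OPT}_{\rm bar}\le \mathrm{OPT}_0\le \mathrm{OPT}_b .$$

Each agent reports an arbitrary demand set and *lists* a subset of his items. Every profile of reports is itself an instance, in which $M$ is the set of listed items. A *mechanism* maps this instance to grants, loans and an execution.

**Definition 2.4 (Strategyproofness and approximation).** A mechanism is *strategyproof* if, for any reports of the others, each agent maximizes his expected utility by reporting $(D_i,S_i)$. It has *ratio* $\alpha$ against a benchmark if, on every instance, its expected welfare is at least $1/\alpha$ times the benchmark.

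In [14] an agent is also penalized for receiving an item he does not want. Our results hold with or without this penalty. Our mechanism is strategyproof without it, and neither truthful reports nor the deviations in our lower bounds ever trigger it.

## 3 A Strategyproof Mechanism That Matches Optimal Barter

In this section we prove the following theorem. Theorem 1.1 is the case $\gamma(k)=k$.

**Theorem 3.1.** *Let $\gamma$ be a nondecreasing, efficiently computable function on the nonnegative integers, with nonnegative integer values. There is a deterministic, strategyproof, polynomial-time mechanism that grants $b_i=\gamma(|S_i|)$ vouchers to each agent $i$ and lends him one. Every agent $i$ either receives all of $D_i\cap M$ or ends with at least $b_i$ items of $D_i$. If $\beta>0$ and $b_i\ge\beta|S_i|$ for all $i$, then*
$$U\ \ge\ \min\{1,\beta\}\cdot\mathrm{OPT}_0\qquad\text{and}\qquad U\ \ge\ \frac{\beta}{1+\beta}\cdot\mathrm{OPT}_b .$$

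### 3.1 Computing an Optimal Execution

We first set incentives aside and show that an execution is essentially determined by where the items end. A *plan* for grants $b$ is a set $T\subseteq M$ together with a map $\phi:T\to N$ such that $j\in D_{\phi(j)}$ for every $j\in T$, and
$$|\phi^{-1}(i)|\ \le\ |S_i\cap T|+b_i\qquad\text{for every } i\in N. \tag{1}$$

**Lemma 3.2.** *In any execution, the set $T$ of items that move and the map $\phi$ to their last holders form a plan. Each agent $i$ receives only items of $D_i\cap T$, so $U\le d(T)$.*

*Proof.* An item never returns to its owner, who does not demand it. Hence the last holder of a moved item demands it. No step changes the number of items plus vouchers that an agent holds. Agent $i$ starts with a total of $|S_i|+b_i+\lambda_i$. He ends with $|S_i\setminus T|+|\phi^{-1}(i)|$ items and at least $\lambda_i$ vouchers. This gives (1). ∎

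The *payment graph* of a plan is the directed multigraph on $N$ that has, for each $j\in T$, an arc from $\phi(j)$ to the owner of $j$.

**Lemma 3.3.** *The arcs of the payment graph can be partitioned into simple cycles and simple paths so that at most $b_i$ paths start at each agent $i$.*

*Proof.* Call out-degree minus in-degree the *excess* of an agent. By (1), the excess of $i$ is at most $b_i$. Remove simple cycles as long as possible, which changes no excess. Then repeatedly remove a maximal path from the remaining acyclic graph. Such a path starts at an agent of in-degree zero and ends at an agent of out-degree zero. Its removal lowers one positive excess by one and raises one negative excess by one. Hence at most $b_i$ paths start at $i$. ∎

**Lemma 3.4.** *Let $(T,\phi)$ be a plan, and let the sets $A_i$ satisfy $\phi^{-1}(i)\subseteq A_i\subseteq D_i\cap T$. With a loan of one voucher to each agent, there is an execution in which each agent $i$ receives exactly $A_i$ and each $j\in T$ ends with $\phi(j)$. It can be computed in polynomial time.*

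*Proof.* In the *tour* of an item $j\in T$, the agents $i$ with $j\in A_i$ buy $j$ one after another, with $\phi(j)$ last. The tour can be carried out whenever every agent other than the owner of $j$ holds a voucher. Its net effect is to transfer one voucher from $\phi(j)$ to the owner.

We process the cycles and paths of Lemma 3.3 one at a time. Consider one of them, $v_0\to v_1\to\dots\to v_q$, and suppose that every agent currently holds a voucher. Let $j_h$ be the item on the arc from $v_{h-1}$ to $v_h$. We run the tours of $j_q,j_{q-1},\dots,j_1$ in this order. Just before the tour of $j_h$, the net effect of the earlier tours in this list is to transfer one voucher from $v_h$ to $v_q$. So only $v_h$ can be without a voucher. He is the owner of $j_h$, and the tour can be carried out.

A completed cycle changes no balance. A completed path transfers one voucher from its first agent to its last. Agent $i$ begins with $b_i+1$ vouchers and starts at most $b_i$ paths. He therefore holds a voucher after each cycle or path, and in particular at the end. ∎

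**Theorem 3.5.** *For all grants $b$, including $b=0$, the value $\mathrm{OPT}_b$ is the maximum of $d(T)$ over all plans. An optimal execution that lends one voucher to each agent can be computed in polynomial time.*

*Proof.* The first statement follows from Lemma 3.2, and from Lemma 3.4 with $A_i=D_i\cap T$. To find the best plan, build a network on the agents, the items and one further node, the bank.

- Each agent has an arc of capacity one to each item he demands.
- Each item $j$ has an arc of capacity one and profit $d_j$ to its owner.
- The bank has an arc of capacity $b_i$ to each agent $i$, and each agent has an uncapacitated arc back to the bank.

All other profits are zero. Every integral circulation defines a plan whose value $d(T)$ is its profit, and every plan arises in this way. An integral circulation of maximum profit can be found in polynomial time [15]. ∎

### 3.2 The Mechanism

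Theorem 1.2 shows that no strategyproof mechanism always returns an optimal execution. We start instead from plans that rely only on the grants.

Call a set $X\subseteq M$ *affordable* if each of its items can be assigned to an agent who demands it, with at most $b_i$ items assigned to each agent $i$. The affordable sets are the independent sets of a transversal matroid, and affordability can be tested by bipartite matching [15].

Order the items by decreasing $d_j$, breaking ties by an order fixed in advance. For $Y\subseteq M$, the *greedy set* $\mathrm{Gr}(Y)$ is obtained by scanning $Y$ in this order and accepting each item that keeps the accepted set affordable. We use the following standard facts about matroids [15]. The set $\mathrm{Gr}(Y)$ has maximum size and maximum weight $d(\cdot)$ among the affordable subsets of $Y$. An item of $Y$ is rejected exactly when it lies in the span of the earlier items of $Y$.

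Let $\Gamma(X)$ be the set of agents who demand some item of $X$, and let $b(\Gamma(X))$ be their total grant. We say that $Z$ *blocks* $j$ if $Z$ is affordable, all its items precede $j$, and
$$|Z|\ \ge\ b\big(\Gamma(Z\cup\{j\})\big).$$

**Lemma 3.6.** *An item $j\in Y$ is rejected from $\mathrm{Gr}(Y)$ if and only if some subset of $Y$ blocks $j$. Moreover, for $Y'\subseteq Y$,*
$$\mathrm{Gr}(Y)\cap Y'\subseteq \mathrm{Gr}(Y')\qquad\text{and}\qquad |\mathrm{Gr}(Y')\setminus \mathrm{Gr}(Y)|\le|\mathrm{Gr}(Y)\setminus Y'| . \tag{2}$$

*Proof.* If $Z\subseteq Y$ blocks $j$, then $Z$ is affordable and $Z\cup\{j\}$ is not. So $j$ is spanned by earlier items and is rejected. Conversely, suppose that $j$ is rejected when the accepted set is $X$. By Hall's theorem, some subset of $X\cup\{j\}$ has more items than the total grant of the agents who demand them. This subset contains $j$, because $X$ is affordable. Removing $j$ from it leaves a blocking set.

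An item with no blocking set in $Y$ has none in $Y'$, which proves the inclusion in (2). By this inclusion, the two greedy sets have intersection $\mathrm{Gr}(Y)\cap Y'$. The inequality now follows from $|\mathrm{Gr}(Y')|\le|\mathrm{Gr}(Y)|$. ∎

It is tempting to send every item of $\mathrm{Gr}(M)$ on a tour and stop there, but this is not strategyproof. Let each agent have a grant of one voucher. Agent 1 owns $x$ and demands $y,z$. Agent 2 demands $x,y$. Agent 3 owns $y,z$ and demands nothing. With the order $y,x,z$, the greedy set is $\{y,x\}$, and agent 1 receives only $y$. If he hides $x$, the greedy set becomes $\{y,z\}$, and he receives both. Our mechanism gives him $z$ even when he lists $x$, and he pays for it with the voucher that he earns for $x$.

**The mechanism.**

1. Grant $b_i=\gamma(|S_i|)$ vouchers to each agent $i$, and lend him one more.
2. Compute $T_0=\mathrm{Gr}(M)$, and compute $T_i=\mathrm{Gr}(M\setminus S_i)$ for each agent $i$. All these computations use the same grants and the same order.
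3. Output an execution in which each agent $i$ receives exactly $A_i=D_i\cap T_i$.

The sets $T_i$ vary from agent to agent, so we must show that they can all be delivered together.

**Proposition 3.7.** *The execution in step 3 exists and can be computed in polynomial time. In it, every agent $i$ receives all of $D_i\cap T_0$. He either receives all of $D_i\cap M$ or ends with at least $b_i$ items of $D_i$.*

*Proof.* Applying (2) with $Y=M$ and $Y'=M\setminus S_i$ gives
$$T_0\setminus S_i\subseteq T_i\qquad\text{and}\qquad |T_i\setminus T_0|\le|S_i\cap T_0| .$$
Since $D_i$ and $S_i$ are disjoint, the inclusion implies $D_i\cap T_0\subseteq A_i$.

Let $T=T_0\cup\bigcup_iA_i$. On $T_0$, let $\phi$ be an assignment witnessing that $T_0$ is affordable. For $j\in T\setminus T_0$, let $\phi(j)$ be any agent $i$ with $j\in A_i$. Then $\phi^{-1}(i)\subseteq A_i\subseteq D_i\cap T$, and
$$|\phi^{-1}(i)|\ \le\ b_i+|T_i\setminus T_0|\ \le\ b_i+|S_i\cap T| .$$
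Thus $(T,\phi)$ is a plan, and Lemma 3.4 gives the execution.

Finally, suppose that $i$ does not receive some $j\in D_i\cap M$. Then $j\notin T_0$, so $T_0\cup\{j\}$ is not affordable. Hence $\phi$ already assigns $b_i$ items of $T_0$ to $i$, and he holds them at the end. ∎

**Proposition 3.8.** *If $b_i\ge\beta|S_i|$ for all $i$, the mechanism satisfies the welfare bounds of Theorem 3.1.*

*Proof.* By Proposition 3.7, $U\ge\sum_i|D_i\cap T_0|=d(T_0)$.

Let $(T,\phi)$ be a plan, and suppose that $0<\theta\le1$ satisfies $\theta\,|\phi^{-1}(i)|\le b_i$ for all $i$. Giving each pair $(j,\phi(j))$ the value $\theta$ defines a fractional assignment with capacity one at each item and capacity $b_i$ at each agent. The bipartite assignment polytope is integral [15], so some affordable set has weight at least $\theta\,d(T)$. Therefore $d(T_0)\ge\theta\,d(T)$.

A plan without grants has $|\phi^{-1}(i)|\le|S_i|\le b_i/\beta$, so we may take $\theta=\min\{1,\beta\}$. A plan for the grants $b$ has $|\phi^{-1}(i)|\le|S_i|+b_i\le(1+1/\beta)b_i$, so we may take $\theta=\beta/(1+\beta)$. Theorem 3.5 completes the proof. ∎

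### 3.3 Strategyproofness

Fix an agent $i$ and the reports of the others, and let $Y$ be the set of items that the others list. Agent $i$ receives the items of $\mathrm{Gr}(Y)$ that he reports as demanded. His report does not affect $Y$, but it does affect the order on $Y$, the affordable sets and his grant.

We first fix his list and change his demand report by one item. Let $j\in Y\setminus D$. Write $P$ for the greedy set of $Y$ when he reports $D$, and $P'$ for the greedy set when he reports $D\cup\{j\}$. The first proposition shows that an extra demand never helps him obtain his other demands.

**Proposition 3.9.** $D\cap P'\subseteq D\cap P$.

*Proof.* Let $k\in D\cap Y$ be rejected under the report $D$, and let $Z$ block $k$. We check that $Z$ still blocks $k$ after the demand for $j$ is added. The set $Z$ remains affordable. Its items still precede $k$, because only $j$ changes position and it can only move earlier. Finally, $\Gamma(Z\cup\{k\})$ is unchanged, because it already contained $i$. Thus $k\notin P'$. ∎

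The second proposition shows that if he really wants $j$, then $j$ makes up for anything it displaces.

**Proposition 3.10.** $|(D\cup\{j\})\cap P'|\ \ge\ |D\cap P|$.

*Proof.* The two reports induce the same order and the same affordable sets on $Y\setminus\{j\}$. Hence $Q=\mathrm{Gr}(Y\setminus\{j\})$ is the same under both.

Apply (2) under the report $D$. It gives $P\setminus\{j\}\subseteq Q$, so $|D\cap P|\le|D\cap Q|$. Now apply (2) under the report $D\cup\{j\}$. It gives $|Q\setminus P'|\le|P'\cap\{j\}|$. Therefore
$$|(D\cup\{j\})\cap P'|\ \ge\ |D\cap Q|-|Q\setminus P'|+|P'\cap\{j\}|\ \ge\ |D\cap Q|\ \ge\ |D\cap P| . \qquad ∎$$

His list affects $\mathrm{Gr}(Y)$ only through his grant. The third proposition shows that a larger grant can only help.

**Proposition 3.11.** *Fix the demand reports. If $b\le b'$ coordinatewise, then the greedy set of $Y$ under $b$ is contained in the greedy set of $Y$ under $b'$.*

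*Proof.* Let $Z\subseteq Y$ block $j$ under $b'$, and put $R=\Gamma(Z\cup\{j\})$. The set $Z$ is affordable under $b'$, and $|Z|\ge b'(R)$. So its assignment gives exactly $b'_a$ items to each agent $a\in R$. Keep $b_a$ of these items for each $a\in R$, and call the resulting set $Z'$. It is affordable under $b$, and
$$|Z'|=b(R)\ge b\big(\Gamma(Z'\cup\{j\})\big).$$
Thus $Z'$ blocks $j$ under $b$. Every item rejected under $b'$ is therefore rejected under $b$. ∎

*Proof of Theorem 3.1.* By Propositions 3.7 and 3.8, only strategyproofness remains. We pass from an arbitrary report of agent $i$ to the truthful one in three stages. First remove his false demands one at a time. By Proposition 3.9, he loses no item that he truly demands. Next add his missing true demands one at a time. By Proposition 3.10, his utility does not decrease. Finally list all his items. His grant does not decrease, so by Proposition 3.11 neither does his utility. ∎

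**Remark 3.12.** Theorem 3.1 also holds when several agents own copies of the same item. Define $T_i$ as the greedy set of the items listed by agents other than $i$, and designate one lister of each item as its seller. Then (2) bounds $|T_i\setminus T_0|$ by the number of items of $T_0$ that only $i$ lists, and he is the seller of those. For the welfare bounds, let $\phi(j)$ in a benchmark execution be the last holder of any one moved copy of $j$. The rest of the proof is unchanged. If $\gamma$ is constant, the set that an agent receives does not depend on his list at all. The mechanism is then strategyproof even when lists cannot be verified.

## 4 Limitations of Credit and of Scarce Vouchers

In this section we prove Theorem 1.2. Mechanisms may be randomized and may make any loans. In Section 4.1 they may also distribute their grants in any way, depending on the reports.

### 4.1 Credit Cannot Replace Grants

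We build a market with $K$ levels of rapidly increasing value, all of which depend on one bottleneck. Each level contains an agent who can cut off all later levels. If he does so, the mechanism must serve his level. Strategyproofness then forces it to serve all $K$ of these agents at once, and the bottleneck does not allow this.

Fix integers $K\ge2$ and $s,f\geq 1$ with $s\le f\le Ks$. There are *gates* $g_1,\dots,g_{K+1}$, each owning $f$ items. For $1\le t\le K$, level $t$ is a sequence of $K^t$ *segments*. A segment consists of $K$ *readers*, each owning $s$ *ordinary* items, and $K$ *suppliers* $p_1,\dots,p_K$, each owning a *block* of $f$ items. The demands are as follows.

- Each reader demands all $K$ blocks of his segment.
- For $h\ge2$, supplier $p_h$ demands the block of $p_{h-1}$ in his segment.
- Supplier $p_1$ demands the ordinary items of the next segment in his level. In the last segment of a level, he demands the items of $g_1$ instead.
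- For $t\le K$, gate $g_t$ demands the ordinary items of the first segment of level $t$, and a further set $H_t$ of $f$ items. Gate $g_{K+1}$ demands nothing.

Choose one reader $a_t$ in each level $t$, and call him its *insider*. He additionally owns $H_t$ and demands the items of $g_{t+1}$. Denote this instance by $\mathcal G(a)$, where $a=(a_1,\dots,a_K)$.

Let $\mathcal G_t(a)$ be the instance obtained when $a_t$ reports like the other readers of his segment, by hiding $H_t$ and his additional demand. Note that $\mathcal G_t(a)$ does not depend on which reader is $a_t$.

These instances have $n\le5K^{K+1}$ agents. Each agent owns at most $2f$ items and demands at most $(K+1)f$ items. Each item is demanded by at most $K+1$ agents. Put
$$W_t=K^{t+2}f,$$
which is the total number of demands that the readers of level $t$ have for blocks.

**Claim 4.1.** *In $\mathcal G_t(a)$ we have $\mathrm{OPT}_0\ge W_t$. If $f=Ks$, then $\mathrm{OPT}_{\rm bar}\ge W_t$.*

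*Proof.* Write $i\to i'$ when $i$ takes an item from $i'$. Consider cycles that begin with
$$g_1\to a_1\to g_2\to\dots\to a_{t-1}\to g_t,$$
then cross the segments of level $t$ in order, and then return to $g_1$.

For the first bound, cross each segment by the route reader $\to p_K\to\dots\to p_1$. Since $Ks\ge f$, there are $f$ such cycles that use distinct items. Together they form a plan without grants that moves every block of level $t$. Theorem 3.5 gives $\mathrm{OPT}_0\geq W_t$.

For the second bound, cross each segment by the route reader $\to p_1$. Execute $f=Ks$ such cycle steps, using each reader of level $t$ exactly $s$ times. In each segment, every reader now holds $s$ items of the block of $p_1$. Split this block into $s$ groups, each containing one item held by each reader. Rotate every group $K-1$ times along a fixed cycle of the readers. Now every reader has received the whole block. The readers next swap these items with $p_2$, one for one, and rotate his block in the same way. They continue with $p_3,\dots,p_K$. Every reader of level $t$ receives all $Kf$ items he demands. ∎

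Order the agents as $g_1$, level 1, $g_2$, level 2, and so on up to $g_{K+1}$. Within a level, take the segments in order. Within a segment, put the readers first, followed by $p_K,\dots,p_1$. Every arc of a payment graph goes from an agent to the owner of an item he demands. All such arcs go forward in this order, except those that enter $g_1$. Hence *every cycle of a payment graph passes through $g_1$*.

The next two claims concern executions whose total grant is at most $f/n$. In such an execution the decomposition of Lemma 3.3 has at most $f/n$ paths, each with fewer than $n$ arcs. So *at most $f$ moved items lie on paths*.

**Claim 4.2.** *In every such execution for $\mathcal G(a)$, we have $\sum_{t}u_{a_t}\le3Kf$.*

*Proof.* The insiders together receive at most $Kf$ items of gates. Every other item that an insider receives is a moved block item of his own segment, and no other insider demands it. At most $f$ of these items lie on paths.

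There are at most $f$ cycles, because each uses an item of $g_1$. Follow a cycle from $g_1$. Once it reaches a supplier in the segment of $a_t$, it has passed the position of $a_t$ in the order. It can then leave level $t$ only by returning to $g_1$. So a cycle meets the suppliers of at most one insider's segment, and contains at most $K$ of the items being counted. The total is at most $Kf+f+Kf\le3Kf$. ∎

**Claim 4.3.** *In every such execution for $\mathcal G_t(a)$, the agents other than the readers of level $t$ have total utility at most $9W_t/K$.*

*Proof.* Call $g_{t+1}$ and the agents after him *late*, and call the other agents *early*. We count the pairs consisting of an agent who is not a reader of level $t$ and an item that he receives. We use the bound $W_t/K=K^{t+1}f\ge K^2f$.

- *Items of late agents.* No early agent demands such an item. Since $g_1$ is early, no cycle meets a late agent. Thus at most $f$ of these items move, and they contribute at most $(K+1)f\le W_t/K$ pairs.
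- *Blocks received by readers of levels below $t$.* These contribute at most $\sum_{t'<t}W_{t'}\le2W_t/K$ pairs.
- *Other receipts of blocks and ordinary items of levels $1,\dots,t$.* There are at most $2K^t$ segments in these levels, each with at most $2Kf$ such items. Each of these items is demanded by at most one supplier or gate. They contribute at most $4W_t/K$ pairs.
- *Items of $g_1,\dots,g_t$ and of $H_1,\dots,H_{t-1}$.* Each item of $g_1$ is demanded by $K$ agents, and each of the other items by one. They contribute at most $3Kf\le2W_t/K$ pairs.

The four bounds add up to $9W_t/K$. ∎

**Proposition 4.4.** *Suppose that a strategyproof mechanism always grants at most $f/n$ vouchers in total on the instances $\mathcal G(a)$ and $\mathcal G_t(a)$. If its expected welfare on every $\mathcal G_t(a)$ is at least $W_t/\alpha$, then $\alpha\ge K/12$.*

*Proof.* Choose the insiders independently and uniformly from the readers of their levels. By Claim 4.3, on $\mathcal G_t(a)$ the $K^{t+1}$ readers of level $t$ have total expected utility at least $W_t(1/\alpha-9/K)$. Their average expected utility is thus at least $Kf(1/\alpha-9/K)$.

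The instance $\mathcal G_t(a)$ does not depend on $a_t$, so the same bound holds for the expected utility of $a_t$ on $\mathcal G_t(a)$. In $\mathcal G(a)$ he can produce $\mathcal G_t(a)$ by misreporting. By strategyproofness, the bound also holds for his expected utility on $\mathcal G(a)$. Summing over $t$ and applying Claim 4.2 gives
$$K^2f\left(\frac1\alpha-\frac9K\right)\le3Kf ,$$
which rearranges to $\alpha\ge K/12$. ∎

*Proof of Theorem 1.2, parts 1 and 2.* We combine Proposition 4.4 with Claim 4.1.

Suppose first that there are no grants. Taking $s=f=1$ and $K=l-1$ gives a ratio of at least $(l-1)/12$ against $\mathrm{OPT}_0$, for every $l\ge3$. Taking $s=1$ and $f=K$ gives a ratio of at least $K/12$ against $\mathrm{OPT}_{\rm bar}$, with demand sets of size at most $K(K+1)$. This ratio is $\Omega(\sqrt l)$.

Now suppose that the total grant is at most $\beta m+cn$. Let $K$ be the largest integer with $100K^{2K+2}\le1/\beta$. Then $\beta\le1/(4n^2)$ and
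$$K=\Omega\big(\log(1/\beta)/\log\log(1/\beta)\big).$$
Take $f=Ks$, with $s$ large enough that $f\ge2cn^2$. This choice does not affect $n$. Since $m\le2nf$, the total grant is at most $f/(2n)+f/(2n)=f/n$. The ratio against $\mathrm{OPT}_{\rm bar}$ is therefore at least $K/12$. ∎

### 4.2 Large Grants

Finally, we show that the loss of order $1/\beta$ in Theorem 3.1 cannot be avoided.

*Proof of Theorem 1.2, part 3.* Let $F$ and $F'$ be disjoint sets of $\beta$ items each, and let $x,y$ be two further items. The agents are as follows.

- Agent $a$ owns one item that nobody demands, and demands $F\cup\{x,y\}$.
- Agent $p$ owns $x$, and demands $F'\cup\{y\}$.
- One agent owns $F\cup F'\cup\{y\}$ and demands nothing.
- Three agents own nothing and demand $F\cup F'$.

Thus $d_j=4$ for $j\in F\cup F'$, while $d_x=1$ and $d_y=2$. In any plan, only $a$ and $p$ can be last holders. Agent $a$ keeps at most $\beta$ moved items. Agent $p$ keeps at most $\beta$, or at most $\beta+1$ if $x$ moves. The items of $F\cup\{x\}$ can end only with $a$, so at most $\beta$ of them move.

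Every execution satisfies $U+u_a\le9\beta$, as three cases show.

- If $x$ moves, then $U\le4(2\beta-1)+3$ and $u_a\le\beta+1$.
- If $y$ moves and $x$ does not, then at most $2\beta$ items move. So $U\le4(2\beta-1)+2$ and $u_a\le\beta+1$.
- If neither moves, then $U\le8\beta$ and $u_a\le\beta$.

Moving $F\cup F'$ gives welfare $8\beta$. A mechanism with ratio $\alpha$ therefore gives $a$ an expected utility of at most $9\beta-8\beta/\alpha$.

Now let $a$ hide his demand for one item $j\in F$, which can then no longer move. There is a plan in which $a$ keeps $(F\setminus\{j\})\cup\{x\}$ and $p$ keeps $F'\cup\{y\}$. Its welfare is $8\beta-1$. In any execution, the agents other than $a$ have total utility at most $3(2\beta-1)+(\beta+1)=7\beta-2$. So the expected utility of $a$ is now at least $(8\beta-1)/\alpha-(7\beta-2)$. Strategyproofness requires
$$\frac{8\beta-1}{\alpha}-(7\beta-2)\ \le\ 9\beta-\frac{8\beta}{\alpha},$$
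and hence $\alpha\ge1+1/(16\beta-2)$. ∎

## 5 Conclusion and Discussion

Barter in durable goods faces a computational obstacle and an incentive obstacle, and our results show that they have different remedies. A loan of one voucher per agent removes the first. The second survives any amount of credit, because an agent can still block a long chain of trades in order to redirect it. Grants allow these chains to be kept short, and one voucher per listed item is enough to match the optimal barter execution. This gives a formal reason for a platform to issue vouchers in proportion to the items that its users list.

Several questions remain. For small $\beta$, the best ratio against optimal barter lies between $\Omega(\log(1/\beta)/\log\log(1/\beta))$ and $1/\beta$, and we do not know which end is closer to the truth. Our lower bounds against optimal barter use agents who own many items, so credit alone might suffice for that benchmark when each agent owns one item. It is also open whether the guarantees of Theorem 1.1 can be obtained for arbitrary endowments when lists cannot be verified.
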